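\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\frac{1}{2}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}

\title[The Otto--Menz covariance estimate]{An elementary proof of the Otto--Menz covariance estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Brascamp--Lieb type covariance estimate of Otto and Menz. One step of a weighted Gibbs sampler contracts the $L^2$ norms of the partial gradients of a function by an explicit matrix, and the estimate follows by summing a geometric series. The proof uses no elliptic equation and no Bochner identity, and it does not require the Hamiltonian to be convex at infinity.
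\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the covariance estimate of Otto and Menz \cite[Theorem~2.3]{Menz} for Gibbs measures
\[
 \mu(dx)=\frac1Z\exp(-H(x))\,dx
\]
on a product $X=X_1\times\dots\times X_N$ of finite-dimensional Euclidean spaces (see Theorem~\ref{t_main} below). The model for this estimate is the inequality of Brascamp and Lieb \cite{BL},
\[
 \var_\mu(f)\le\int\nabla f\cdot(\Hess H)^{-1}\nabla f\,d\mu ,
\]
which holds when $\Hess H$ is positive definite. Otto and Menz bound covariances and allow non-convex $H$. The place of $\Hess H$ is taken by a constant $N\times N$ matrix $A$, built from the constants in the single-site Poincar\'e inequalities (PI) and from bounds on the interaction.
\medskip

The proof in \cite{Menz} follows Helffer \cite{He} and Ledoux \cite{L}. It expresses the covariance through the solution $\varphi$ of an elliptic equation and then establishes a directional PI for $\varphi$. The later work \cite{HM} takes the same route, and we know of no earlier proof that avoids it. This route needs
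\begin{itemize}
\item an a priori PI for $\mu$ in order to construct $\varphi$, which is obtained from convexity at infinity and the theorems of Bobkov and of Holley and Stroock,
\item a Bochner type identity, whose derivation integrates third derivatives of the weak solution $\varphi$ by parts on all of $X$,
\item the equivalent second-order form of the single-site PI,
\item a separate lemma on the signs of the entries of $A^{-1}$.
\end{itemize}
The proof in Section~\ref{s_proof} needs none of these. We average $f$ repeatedly over one coordinate at a time. The single-site PI bounds the effect of each step on the covariance and on the gradient of $f$, and $A^{-1}$ appears as the sum of a geometric series. The directional PI is bypassed, and we do not reprove it.
\medskip

In Section~\ref{s_application} we note that the same argument gives decay of correlations when one observable is not differentiable. Appendix~\ref{s_appendix} justifies one differentiation under the integral sign. No proof below relies on a cited result.
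\medskip

The ingredients of the argument have the following sources. Iterating single-site averages while tracking a vector of seminorms is the method behind Dobrushin's comparison theorem \cite{D}. K\"unsch \cite{K} and F\"ollmer \cite{F} obtained covariance estimates from it, and Wu \cite[Proposition~2.5]{W} proved a matrix contraction for the heat-bath dynamics that is analogous to \eqref{e_step_gradient} below. These are the closest predecessors of our proof. They work with oscillations or Lipschitz constants, whereas Theorem~\ref{t_main} asks for $L^2$ norms. Gradient bounds for single-site averages like \eqref{e_pointwise} are standard in work on the logarithmic Sobolev inequality: see Zegarli\'nski \cite{Z}, Bodineau and Helffer \cite{BH}, Ledoux \cite{L} and, for the constant $\kappa_{ij}/\varrho_i$ and the matrix $A$, Otto and Reznikoff \cite{OR}. The weights of our Gibbs sampler are those used by Marton \cite{Ma} for relative entropy. Our contribution is the observation that Dobrushin's iteration can be run with $L^2$ norms of gradients, and that it then yields exactly the Otto--Menz estimate.

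\section{The covariance estimate and its proof}\label{s_proof}

Let $\nu$ be a probability measure with a positive continuous density on a Euclidean space. We write $H^1(\nu)$ for the space of functions in $L^2(\nu)$ with weak gradient in $L^2(\nu)$. By cutting off and mollifying, $C_c^\infty$ is dense in $H^1(\nu)$. The measure $\nu$ satisfies PI with constant $\varrho>0$ if
\begin{equation}
 \var_\nu(u)\le\frac1\varrho\int|\nabla u|^2\,d\nu \tag{PI}
\end{equation}
for all $u\in C_c^\infty$ or, equivalently, for all $u\in H^1(\nu)$.

We denote by $\nabla_i$ the gradient in $x_i\in X_i$, by $\bar x_i$ the collection of the other coordinates, and by $\|\cdot\|$ the norm of $L^2(\mu)$. The conditional measure $\mu(dx_i|\bar x_i)$ is the probability measure on $X_i$ proportional to $e^{-H(x)}dx_i$.

\begin{theorem}[Otto \& Menz]\label{t_main}
Let $\mu=Z^{-1}e^{-H}dx$ be a probability measure on $X=X_1\times\dots\times X_N$ with $H\in C^2(X)$. Suppose that
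\begin{itemize}
\item for all $i$ and all $\bar x_i$, the measure $\mu(dx_i|\bar x_i)$ satisfies PI with constant $\varrho_i>0$,
\item for all $i\ne j$ and all $x$, the operator norm of $\nabla_i\nabla_jH(x)$ is at most $\kappa_{ij}=\kappa_{ji}<\infty$,
\item the matrix $A$ with entries $A_{ii}=\varrho_i$ and $A_{ij}=-\kappa_{ij}$ for $i\neq j$ is positive definite.
\end{itemize}
Then all $f,g\in H^1(\mu)$ satisfy
\begin{equation}\label{e_main}
 |\cov_\mu(f,g)|\le\sum_{i,j=1}^N(A^{-1})_{ij}\,\|\nabla_if\|\,\|\nabla_jg\|.
\end{equation}
\end{theorem}

\begin{remark}[Hypotheses]
In \cite[Assumption~2.2]{Menz}, $H$ is also required to be a bounded perturbation of a convex function. We do not assume this. Moreover, the theorem covers every smooth $f$ with $\|\nabla f\|<\infty$. Indeed, by \eqref{e_main} the truncations $u_k$ of $f$ at the levels $\pm k$ have bounded variances $\h\iint(u_k(x)-u_k(y))^2\mu(dx)\mu(dy)$, so $f\in L^2(\mu)$ by Fatou's lemma.
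\end{remark}

Let $E_i$ and $\cov_i$ denote expectation and covariance under $\mu(dx_i|\bar x_i)$. Thus $E_if$ is a function on $X$ that does not depend on $x_i$, and $E_i$ is an orthogonal projection in $L^2(\mu)$. The Cauchy--Schwarz inequality, followed by the single-site PI for each of the two variances, gives
\begin{equation}\label{e_single_site}
 |\cov_i(f,g)|\le\frac1{\varrho_i}\left(E_i|\nabla_if|^2\right)^{\h}\left(E_i|\nabla_ig|^2\right)^{\h}.
\end{equation}
We define the Gibbs sampler $P$ and the matrix $B$ by
\[
 P:=\sum_{i=1}^N\frac{\varrho_i}{R}\,E_i,\qquad B:=\Id-\frac1R\,A,\qquad\text{where } R:=\sum_{i=1}^N\varrho_i ,
\]
and we collect the norms of the partial gradients in the vector
\[
 v(f):=\left(\|\nabla_1f\|,\dots,\|\nabla_Nf\|\right)\in\R^N .
\]
The right-hand side of \eqref{e_main} is then $A^{-1}v(f)\cdot v(g)$. Inequalities between vectors are meant componentwise, and $C_b^1$ is the space of bounded $C^1$ functions on $X$ with bounded gradient. Theorem~\ref{t_main} will follow by iterating the next statement.

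\begin{proposition}[One step of the Gibbs sampler]\label{p_step}
Under the hypotheses of Theorem~\ref{t_main}, let $f,g\in C_b^1$. Then $Pf\in C_b^1$ and
\begin{align}
 |\cov_\mu(f-Pf,g)|&\le\frac1R\,v(f)\cdot v(g),\label{e_step_covariance}\\
 v(Pf)&\le B\,v(f).\label{e_step_gradient}
\end{align}
\end{proposition}

The Gaussian case explains the matrix $B$. If $H(x)=\h\,x\cdot Ax$ on $\R^N$ and $f(x)=a\cdot x$, then $Pf(x)=(Ba)\cdot x$. So \eqref{e_step_gradient} says that gradients contract at least as fast as those of linear functions in the ferromagnetic Gaussian model.

\begin{proof}[Proof of Proposition~\ref{p_step}]
Both estimates come from \eqref{e_single_site}. Integrating it and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e_site_covariance}
 |\cov_\mu(f-E_if,g)|=\left|\int\cov_i(f,g)\,d\mu\right|\le\frac1{\varrho_i}\,v_i(f)\,v_i(g).
\end{equation}
Averaging over $i$ with the weights $\varrho_i/R$ gives \eqref{e_step_covariance}.

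For $j\ne i$, differentiation under the integral sign (see Lemma~\ref{l_differentiation}) shows that
\begin{equation}\label{e_derivative}
 \nabla_jE_if=E_i\nabla_jf-\cov_i(f,\nabla_jH).
\end{equation}
For every unit vector $e\in X_j$ we have $|\nabla_i(e\cdot\nabla_jH)|\le\kappa_{ij}$. Hence \eqref{e_single_site}, with $e\cdot\nabla_jH$ in place of $g$, yields
\begin{equation}\label{e_pointwise}
 |\nabla_jE_if|\le E_i|\nabla_jf|+\frac{\kappa_{ij}}{\varrho_i}\left(E_i|\nabla_if|^2\right)^{\h}.
\end{equation}
In particular $E_if\in C_b^1$, and so $Pf\in C_b^1$. Taking $L^2(\mu)$ norms in \eqref{e_pointwise}, we obtain
\[
 v_j(E_if)\le v_j(f)-\frac{A_{ji}}{\varrho_i}\,v_i(f).
\]
This also holds for $j=i$, where both sides vanish. Averaging over $i$ gives
\[
 v_j(Pf)\le\sum_{i=1}^N\frac{\varrho_i}R\,v_j(E_if)\le v_j(f)-\frac1R\sum_{i=1}^NA_{ji}\,v_i(f),
\]
which is \eqref{e_step_gradient}.
\end{proof}

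\begin{proof}[Proof of Theorem~\ref{t_main}]
By density we may assume that $f,g\in C_b^1$. The eigenvalues of $A$ are positive and add up to its trace $R$. Hence the symmetric matrix $B$ has its eigenvalues in $[0,1)$, and
\[
 \frac1R\sum_{n=0}^\infty B^n=A^{-1}.
\]
The entries $1-\varrho_i/R$ and $\kappa_{ij}/R$ of $B$ are nonnegative. We may therefore iterate \eqref{e_step_gradient}, and the functions $f_n:=P^nf$ satisfy $v(f_n)\le B^nv(f)$. Applying \eqref{e_step_covariance} to $f_0,\dots,f_{m-1}$ and adding up, we find
\[
 |\cov_\mu(f-f_m,g)|\le\frac1R\sum_{n=0}^{m-1}B^nv(f)\cdot v(g)\le A^{-1}v(f)\cdot v(g).
\]

This gives \eqref{e_main} once we know that $f_m$ tends to a constant in $L^2(\mu)$. By the single-site PI,
\[
 \|f_n-E_if_n\|\le\varrho_i^{-1/2}\,v_i(f_n),
\]
and the right-hand side is summable in $n$. Hence $\|f_n-f_{n+1}\|$ is summable too, and $f_n$ converges in $L^2(\mu)$ to a function $h$ with $h=E_ih$ for all $i$. Since $\mu$ has a positive density, $h$ agrees Lebesgue almost everywhere with a function of $\bar x_i$, for each $i$. Changing one coordinate at a time, we get $h(x)=h(y)$ for almost all pairs $(x,y)$. So $h$ is constant.
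\end{proof}

\section{Application: Decay of correlations for rough observables}\label{s_application}

The iteration acts on $f$ only, so $g$ does not need a gradient.

\begin{corollary}\label{c_rough}
Under the hypotheses of Theorem~\ref{t_main}, all $f\in H^1(\mu)$ and $g\in L^2(\mu)$ satisfy
\[
 |\cov_\mu(f,g)|\le\sum_{i,j=1}^N(A^{-1})_{ij}\,\|\nabla_if\|\,\sqrt{\varrho_j}\,\|g-E_jg\|.
\]
\end{corollary}

This sharpens \eqref{e_main}, because $\sqrt{\varrho_j}\,\|g-E_jg\|\le\|\nabla_jg\|$ for $g\in H^1(\mu)$. For example, if $f=f(x_i)$ and $g$ is the indicator function of an event that depends only on $x_j$, then
\[
 |\cov_\mu(f,g)|\le\frac{\sqrt{\varrho_j}}2\,(A^{-1})_{ij}\,\|\nabla_if\|.
\]
The exponential and algebraic bounds on $(A^{-1})_{ij}$ in \cite[Section~3]{Menz} therefore control these correlations as well.

\begin{proof}[Proof of Corollary~\ref{c_rough}]
Let $f\in C_b^1$ and put $w_i:=\sqrt{\varrho_i}\,\|g-E_ig\|$. The Cauchy--Schwarz inequality and the single-site PI for $f$ give
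\[
 |\cov_\mu(f-E_if,g)|=\left|\int(f-E_if)(g-E_ig)\,d\mu\right|\le\frac1{\varrho_i}\,v_i(f)\,w_i .
\]
This is \eqref{e_site_covariance} with $w$ in place of $v(g)$. The rest of the proof of Theorem~\ref{t_main} uses only that $g\in L^2(\mu)$.
\end{proof}

\appendix
\section{Differentiation under the integral sign}\label{s_appendix}

Formula \eqref{e_derivative} is the quotient rule, provided that there is an integrable majorant. We get one from the classical fact that a PI implies an exponential moment \cite{GM}, whose proof we include for completeness.

\begin{lemma}[Gromov \& Milman]\label{l_moment}
Let $\nu$ be a probability measure with a positive continuous density that satisfies PI with constant $\varrho$. Then $\int e^{\sqrt\varrho\,|s|}\,\nu(ds)<\infty$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\sqrt\varrho/2$ and choose $r$ with $\nu(|s|>r)\le1/16$. Let $M$ be the $L^2(\nu)$ norm of the bounded Lipschitz function $u(s)=e^{\varepsilon\min(|s|,k)}$. Since $|\nabla u|\le\varepsilon u$, the PI gives $\var_\nu(u)\le M^2/4$. With the Cauchy--Schwarz inequality on $\{|s|>r\}$ we obtain
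\[
 M\le\int u\,d\nu+\var_\nu(u)^{\h}\le e^{\varepsilon r}+\frac M4+\frac M2 .
\]
Thus $M\le4e^{\varepsilon r}$, and we let $k\to\infty$.
\end{proof}

\begin{lemma}\label{l_differentiation}
Under the hypotheses of Theorem~\ref{t_main}, let $f\in C_b^1$ and $j\ne i$. Then the components of $\nabla_jH$ belong to $H^1(\mu(dx_i|\bar x_i))$, the function $E_if$ is $C^1$, and \eqref{e_derivative} holds.
\end{lemma}

\begin{proof}
Write $s=x_i$ and $y=\bar x_i$, and fix $y_0$. Since the mixed derivatives $\nabla_s\nabla_yH$ are bounded, there is a constant $C$ with
\[
 |\nabla_yH(s,y)|\le C(1+|s|)\qquad\text{for all $s$ and all }|y-y_0|\le1 .
\]
Together with Lemma~\ref{l_moment}, this proves the first claim. It also shows that for $|y-y_0|\le\delta\le1$ the function $fe^{-H}$ and its $y$-gradient are bounded by a constant multiple of
\[
 (1+|s|)\,e^{C\delta|s|}\,e^{-H(s,y_0)} .
\]
By Lemma~\ref{l_moment}, this majorant is integrable if $C\delta<\sqrt{\varrho_i}$. By dominated convergence, $y\mapsto\int fe^{-H}ds$ is $C^1$ with gradient $\int(\nabla_yf-f\,\nabla_yH)\,e^{-H}ds$. The same holds with $1$ in place of $f$. The quotient rule for $E_if=\int fe^{-H}ds\big/\int e^{-H}ds$ now gives \eqref{e_derivative}.
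\end{proof}

\begin{thebibliography}{Men14}

\bibitem[BH99]{BH}
T.~Bodineau and B.~Helffer, \emph{The log-Sobolev inequality for unbounded spin systems}, J. Funct. Anal. \textbf{166} (1999), 168--178.

\bibitem[BL76]{BL}
H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem[Dob70]{D}
R.~L. Dobrushin, \emph{Prescribing a system of random variables by conditional distributions}, Theory Probab. Appl. \textbf{15} (1970), 458--486.

\bibitem[F\"ol82]{F}
H.~F\"ollmer, \emph{A covariance estimate for Gibbs measures}, J. Funct. Anal. \textbf{46} (1982), 387--395.

\bibitem[GM83]{GM}
M.~Gromov and V.~D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

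\bibitem[Hel98]{He}
B.~Helffer, \emph{Remarks on decay of correlations and Witten Laplacians, Brascamp--Lieb inequalities and semiclassical limit}, J. Funct. Anal. \textbf{155} (1998), 571--586.

\bibitem[HM14]{HM}
C.~Henderson and G.~Menz, \emph{Equivalence of a mixing condition and the LSI in spin systems with infinite range interaction}, arXiv:1410.3924.

\bibitem[K\"un82]{K}
H.~K\"unsch, \emph{Decay of correlations under Dobrushin's uniqueness condition and its applications}, Comm. Math. Phys. \textbf{84} (1982), 207--222.

\bibitem[Led01]{L}
M.~Ledoux, \emph{Logarithmic Sobolev inequalities for unbounded spin systems revisited}, S\'eminaire de Probabilit\'es \textbf{35} (2001), 167--194.

\bibitem[Mar13]{Ma}
K.~Marton, \emph{An inequality for relative entropy and logarithmic Sobolev inequalities in Euclidean spaces}, J. Funct. Anal. \textbf{264} (2013), 34--61.

\bibitem[Men14]{Menz}
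G.~Menz, \emph{A Brascamp--Lieb type covariance estimate}, Electron. J. Probab. \textbf{19} (2014), no.~78, 1--15. Statement numbers refer to arXiv:1402.5160.

\bibitem[OR07]{OR}
F.~Otto and M.~G. Reznikoff, \emph{A new criterion for the logarithmic Sobolev inequality and two applications}, J. Funct. Anal. \textbf{243} (2007), 121--157.

\bibitem[Wu06]{W}
L.~Wu, \emph{Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition}, Ann. Probab. \textbf{34} (2006), 1960--1989.

\bibitem[Zeg92]{Z}
B.~Zegarli\'nski, \emph{Dobrushin uniqueness theorem and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{105} (1992), 77--111.

\end{thebibliography}

\end{document}
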